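\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\tS}{\tilde S}
\newcommand{\trq}{\mathrm{tr}_q}

\begin{document}
\title{The product formula for quantum symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove product formulas with positive measures for
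Macdonald-Koornwinder polynomials in any number of variables. A convolution
of spherical elements is attached to three coideals of a compact quantum
group, and its positivity is expressed by a sum of squares. This gives the
product formula for the Macdonald polynomials of every compact quantum
symmetric space with reduced restricted root system, and for the Koornwinder
polynomials of the Grassmannians of the quantum $U(n)$ group. For the
Grassmannians of rank $r$ we continue the formula to real $n>2r-1$. It holds
for all $0<q<1$ and all values of the three coideal parameters if and only
if $n-2r$ is a non-negative integer or $n-2r\geq r-1$.
\end{abstract}

\maketitle

\section{Introduction}

Many families of basic hypergeometric orthogonal polynomials are spherical
functions on quantum groups. Koornwinder \cite{Koor93} found Askey-Wilson
polynomials on the quantum $SU(2)$ group by replacing the subgroup by a
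coideal depending on a parameter. Askey-Wilson polynomials also occur on the
dynamical $SU(2)$ quantum group, see Koelink and Rosengren \cite{KR}, and by
Stokman \cite{Stok} the parameter of the coideal can be viewed as the
dynamical variable. In higher rank the spherical functions are Macdonald and
Koornwinder polynomials, by the work of Noumi \cite{Noum}, of Noumi,
Dijkhuizen and Sugitani \cite{NDS} and of Letzter \cite{Letz04}.

Classically, the main reward for recognising a special function as a
spherical function is the product formula
$\varphi(x)\varphi(y)=\int_K\varphi(xky)\,dk$, in which the measure is
positive. For $U(n)/U(n-1)$ it leads to Koornwinder's addition formula for
the Jacobi polynomials \cite{Koor72} and, after continuation to real $n$, to
Gasper's positive convolution \cite{Gasp}. This example is the motivation
given by Koelink and van Norden \cite{KvN} for their study of the dynamical
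$U(n)$ quantum group. For the classical Grassmannians of higher rank the
continuation to real $n$ is due to Remling and R\"osler \cite{RR}.

On the quantum side the classical argument works for quantum subgroups, see
\cite{Koor91}, \cite{Vain}. The Macdonald-Koornwinder polynomials require
coideals, and averaging over a coideal is in general not a positive
operation. In one variable product and addition formulas have been found by
explicit calculation, see Rahman and Verma \cite{RV}, Rahman \cite{Rahm},
Noumi and Mimachi \cite{NM} and Koelink \cite{Koel}. Recently De Ro
\cite{DeRo} has shown that the double coset space of a coideal is a compact
quantum hypergroup. As far as we know, there is no product formula in the
literature for the Macdonald-Koornwinder polynomials of the quantum symmetric
spaces of higher rank, and no $q$-analogue of the theorem of Remling and
R\"osler.

The main result of this paper, Theorem \ref{thm:main}, is such a
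$q$-analogue for the complex Grassmannians of any rank $r$. It has the form
\[
P^{\sigma_1,\sigma_2}_\lambda(x)\,P^{\sigma_2,\sigma_3}_\lambda(y)
= C^{\sigma_2}_\lambda\int P^{\sigma_1,\sigma_3}_\lambda\,dm_{x,y},
\]
with $m_{x,y}$ a probability measure independent of $\lambda$, so the
coideal parameters compose in the same way as dynamical variables. The
dimension $n$ is a real parameter, and we determine exactly for which $n$
the formula holds for all $q$. We work with coideals throughout. We do not
obtain the full addition formula, and the case of an arbitrary Macdonald
parameter $t$ is not settled here.

The theorem is stated in section \ref{sec:Koornwinder}, where it is reduced
to an inequality for polynomials. In section \ref{sec:convolution} this
inequality is proved for spherical elements on a compact quantum group. The
missing averaging operator is replaced by a pairing built from the modular
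automorphisms, an idea that goes back to Accardi and Cecchini \cite{AC}. This
section should be seen as a variant for three coideals of the construction
in \cite{DeRo}; what matters for us is the explicit sum of squares. It is
applied to the Macdonald polynomials in section \ref{sec:Macdonald} and to
the quantum Grassmannians in section \ref{sec:Grassmann}. The main step is
section \ref{sec:real}, where the dimension is made real. We use tangles to
interpolate in $n$ as in Deligne's categories, see \cite{Brun}, and the
positivity comes from the weights of the Markov trace on the Hecke algebra,
see Wenzl \cite{Wenz}. In section \ref{sec:Wallach} we show that the range
of dimensions cannot be enlarged.

\section{The Koornwinder polynomials}\label{sec:Koornwinder}

In this section we introduce the polynomials and state the main theorem. We
fix $0<q<1$ and an integer $r\geq 1$. Inner products are linear in the second
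variable.

For $\alpha>-1$ and $\sigma,\tau\in\R$ let $p^{\sigma,\tau}_k(x)$ be the
monic Askey-Wilson polynomials in $x=z+z^{-1}$, with base $q^2$ and
parameters
\begin{equation}\label{eq:parameters}
-q^{1+\sigma+\tau},\quad -q^{1-\sigma-\tau},\quad
q^{\alpha+1+\sigma-\tau},\quad q^{\alpha+1-\sigma+\tau}.
\end{equation}
All pairwise products of the parameters are less than $1$. So the polynomials
are orthogonal for a positive measure $w^{\sigma,\tau}$, whose support
consists of $[-2,2]$ and finitely many further points, see \cite{AW}. For a
partition $\lambda$ with at most $r$ rows put $l_i=\lambda_i+r-i$ and
\begin{equation}\label{eq:defP}
P^{\sigma,\tau}_\lambda(x_1,\ldots,x_r)=
\frac{\det\bigl(p^{\sigma,\tau}_{l_i}(x_j)\bigr)_{i,j=1}^r}
{\prod_{i<j}(x_i-x_j)}.
\end{equation}
These are the Koornwinder polynomials \cite{Koor92} with parameters
\eqref{eq:parameters}, base $q^2$ and $t=q^2$. They are orthogonal for the
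probability measure $\mu^{\sigma,\tau}$ on $\{x_1\geq\cdots\geq x_r\}$
proportional to $\prod_{i<j}(x_i-x_j)^2\prod_i dw^{\sigma,\tau}(x_i)$. Its
support is denoted by $X^{\sigma,\tau}$. Put
\begin{equation}\label{eq:defC}
C^\tau_\lambda=P^{\tau,\tau}_\lambda(x^\circ),\qquad
x^\circ_i=q^{\alpha+2r+1-2i}+q^{-(\alpha+2r+1-2i)}.
\end{equation}
By the ${}_4\phi_3$-series for the Askey-Wilson polynomials,
$p^{\tau,\tau}_k(x^\circ_i)$ is $\gamma_k$ times a polynomial of degree
$r-i$ in $E_k$, where
\[
\gamma_k=\frac{(q^{2\alpha+2},-q^{\alpha+2+2\tau},-q^{\alpha+2-2\tau};q^2)_k}
{q^{k(\alpha+1)}(q^{2\alpha+2k+2};q^2)_k},\qquad
E_k=q^{-2k}+q^{2k+2\alpha+2}.
\]
So \eqref{eq:defC} is a Vandermonde determinant, and $C^\tau_0=1$ gives
\[
C^\tau_\lambda=\prod_{i=1}^r\frac{\gamma_{l_i}}{\gamma_{r-i}}
\prod_{i<j}\frac{E_{l_i}-E_{l_j}}{E_{r-i}-E_{r-j}}>0.
\]

\begin{thm}\label{thm:main}
Let $\mathcal W_r=\{0,1,\ldots,r-1\}\cup[r-1,\infty)$.

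{\rm (i)} Let $\alpha\in\mathcal W_r$ and $\sigma_1,\sigma_2,\sigma_3\in\R$.
For all $x\in X^{\sigma_1,\sigma_2}$, $y\in X^{\sigma_2,\sigma_3}$ there is a
unique probability measure $m_{x,y}$ on $X^{\sigma_1,\sigma_3}$ such that
\[
P^{\sigma_1,\sigma_2}_\lambda(x)\,P^{\sigma_2,\sigma_3}_\lambda(y)
= C^{\sigma_2}_\lambda\int P^{\sigma_1,\sigma_3}_\lambda\,dm_{x,y},
\qquad\mbox{for all }\lambda.
\]

{\rm (ii)} Let $\alpha>-1$, $\alpha\notin\mathcal W_r$. For $q$ sufficiently
close to $1$ there is no such measure for $\sigma_1=\sigma_2=\sigma_3=0$ and
$x=y=(-2,\ldots,-2)$.
\end{thm}

We reduce (i) to an inequality, in a setting that also covers the Macdonald
polynomials. For $ij\in\{12,23,13\}$ let $\mu^{ij}$ be a probability measure
with full support on a compact metric space $X^{ij}$. Let $\{P^{ij}_\lambda\}$
be an orthogonal basis of a uniformly dense $\ast$-subalgebra
$\Hs^{ij}\subset C(X^{ij})$, with $P^{ij}_0=1$, and let $C_\lambda>0$,
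$C_0=1$. For $F\in\Hs^{12}$, $G\in\Hs^{23}$ define $F\star G\in\Hs^{13}$ by
\begin{equation}\label{eq:star}
\langle P^{13}_\lambda,F\star G\rangle=C_\lambda^{-1}
\langle P^{12}_\lambda,F\rangle\,\langle P^{23}_\lambda,G\rangle,
\qquad\mbox{for all }\lambda,
\end{equation}
and for $f\in\Hs^{12}$, $g\in\Hs^{23}$, $k\in\Hs^{13}$ put
\begin{equation}\label{eq:Lambda}
\Lambda(f,g,k)=\int\bigl(|f|^2\star|g|^2\bigr)\,|k|^2\,d\mu^{13}.
\end{equation}

\begin{lemma}\label{lem:reduction}
Assume $\Lambda(f,g,k)\geq0$ for all $f$, $g$, $k$. Then for $x\in X^{12}$,
$y\in X^{23}$ there is a unique probability measure $m_{x,y}$ on $X^{13}$ with
$P^{12}_\lambda(x)P^{23}_\lambda(y)=C_\lambda\int P^{13}_\lambda\,dm_{x,y}$
for all $\lambda$.
\end{lemma}

\begin{proof}
By density we can choose $f_j$, $g_j$ of norm $1$ such that
$|f_j|^2d\mu^{12}\to\delta_x$ and $|g_j|^2d\mu^{23}\to\delta_y$ weakly. The
function $H_j=|f_j|^2\star|g_j|^2$ is non-negative by the assumption, and it
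has integral $1$ by \eqref{eq:star} for $\lambda=0$. By \eqref{eq:star} any
weak limit point of $H_j\,d\mu^{13}$ has the required property. Uniqueness
follows from the density of $\Hs^{13}$.
\end{proof}

\section{A convolution for spherical elements}\label{sec:convolution}

In this section we show that $\Lambda$ is a squared norm in case the
$P^{ij}_\lambda$ are spherical elements. We first recall some facts on
compact quantum groups, see \cite{DK}, \cite[Ch.~1]{NT}.

Let $\A$ be a CQG algebra with Haar functional $h$ and inner product
$\langle a,b\rangle=h(a^\ast b)$. By a module we mean a finite dimensional
unitary corepresentation. Its matrix elements $t(u,v)\in\A$ are antilinear in
$u$ and linear in $v$, and
\begin{gather*}
\Delta(t(u,v))=\sum_e t(u,e)\otimes t(e,v),\qquad
\varepsilon(t(u,v))=\langle u,v\rangle,\\
t(u,v)t(u',v')=t(u\otimes u',v\otimes v'),\qquad t(u,Mv)=t(M^\ast u,v),
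\end{gather*}
where $e$ runs through an orthonormal basis and $M$ is an intertwiner. Every
module carries a positive operator $D$, compatible with intertwiners and
tensor products, such that for an irreducible module $V_\lambda$
\begin{equation}\label{eq:Schur}
\begin{split}
h\bigl(t(u,v)t(u',v')^\ast\bigr)&=d_\lambda^{-1}
\langle u,u'\rangle\langle v',Dv\rangle,\\
h\bigl(t(u',v')^\ast t(u,v)\bigr)&=d_\lambda^{-1}
\langle u,D^{-1}u'\rangle\langle v',v\rangle.
\end{split}
\end{equation}
Here $d_\lambda=\mathrm{tr}\,D$ is the quantum dimension. Matrix elements of
inequivalent irreducible modules are orthogonal in both senses. We write
$\trq(M)=\mathrm{tr}(DM)$. The unitary antipode $\tS$ is the involutive
$\ast$-preserving anti-automorphism, and $\theta_s$, $s\in\R$, is the
automorphism of $\A$ given by
\[
\tS(t(u,v))=t(D^{1/2}v,D^{-1/2}u)^\ast,\qquad \theta_s(t(u,v))=t(D^su,v).
\]
We have $\theta_s(a)^\ast=\theta_{-s}(a^\ast)$.

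By a coideal we mean a unital $\ast$-subalgebra $\B\subset\A$ with
$\Delta(\B)\subset\A\otimes\B$. A vector $v$ is called $\B$-fixed if
$t(u,v)\in\B$ for all $u$. These matrix elements span $\B$. Invariant vectors
are fixed, and so are tensor products of fixed vectors and images of fixed
vectors under intertwiners.

Now let $\B_1$, $\B_2$, $\B_3$ be coideals, and put
$\Hs^{ij}=\tS(\B_i)\cap\B_j$. We assume the following.
\begin{enumerate}
\item[(a)] The space of $\B_i$-fixed vectors in an irreducible module
$V_\lambda$ has dimension at most one, and this dimension is independent
of $i$.
\item[(b)] The $\ast$-algebras $\Hs^{ij}$ are commutative.
\end{enumerate}
If the dimension is one we choose non-zero fixed vectors $v^i_\lambda$. Since
$\tS(\B_i)=\tS(\B_i)^\ast$ is spanned by the elements
$t(D^{1/2}v^i_\lambda,u)$, the spherical elements
\[
\varphi^{ij}_\lambda=t(D^{1/2}v^i_\lambda,v^j_\lambda),\qquad
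\|\varphi^{ij}_\lambda\|^2=d_\lambda^{-1}\|v^i_\lambda\|^2\|v^j_\lambda\|^2,
\]
form an orthogonal basis of $\Hs^{ij}$.

\begin{lemma}\label{lem:bimodule}
We have $\langle v^i_\lambda,Dv^i_\lambda\rangle=\|v^i_\lambda\|^2$, and
$\pi(\tS(b)\otimes a)\xi=a\,\xi\,\theta_{1/2}(b)$ defines a
$\ast$-representation of $\tS(\B_i)\otimes\B_i$ on $\B_i$.
\end{lemma}

\begin{proof}
For $\varphi=\varphi^{ii}_\lambda$ we have
$h(\varphi\varphi^\ast)=h(\varphi^\ast\varphi)$ by (b), and by
\eqref{eq:Schur} this is the first statement. Together with \eqref{eq:Schur}
it implies $h(ab)=h(b\,\theta_1(a))$ for $a=t(u,v^i_\lambda)$,
$b=t(u',v^i_\mu)^\ast$, hence for all $a,b\in\B_i$. Note that $\theta_s$
preserves $\B_i$. So for $\xi,\eta,b\in\B_i$
\[
\langle\xi,\eta\,\theta_{1/2}(b)\rangle
=h\bigl(\theta_{-1/2}(b)\,\xi^\ast\eta\bigr)
=\langle\xi\,\theta_{1/2}(b^\ast),\eta\rangle.
\]
The remaining properties of $\pi$ are clear.
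\end{proof}

Define $\star$ and $\Lambda$ by \eqref{eq:star} and \eqref{eq:Lambda}, with
$P^{ij}_\lambda=\varphi^{ij}_\lambda$, $C_\lambda=\|v^2_\lambda\|^2$, and with
$h$ instead of the integrals. We write
$\Delta(g)=\sum g_{(1)}\otimes g_{(2)}$.

\begin{prop}\label{prop:square}
For $f\in\Hs^{12}$, $g\in\Hs^{23}$, $k\in\Hs^{13}$ we have
$\Lambda(f,g,k)=\|\xi\|^2$, where
\begin{equation}\label{eq:xi}
\xi=\sum f\,\theta_{1/2}(\tS(g_{(1)}))\otimes g_{(2)}k\in\B_2\otimes\B_3.
\end{equation}
\end{prop}

\begin{proof}
Put $\beta(y)=\langle1,\pi(y)1\rangle$ for $y\in\tS(\B_2)\otimes\B_2$. By the
definitions,
\begin{equation}\label{eq:thetaS}
\theta_{1/2}\bigl(\tS(t(D^{1/2}v,e))\bigr)=t(e,v)^\ast.
\end{equation}
Note that $\Delta(\Hs^{23})\subset\tS(\B_2)\otimes\B_3$. We claim that
\begin{equation}\label{eq:starbeta}
F\star G=\sum\beta(G_{(1)}\otimes F)\,G_{(2)}.
\end{equation}
For $F=\varphi^{12}_\lambda$, $G=\varphi^{23}_\mu$ the right hand side is, by
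\eqref{eq:thetaS} and \eqref{eq:Schur},
\[
\sum_e h\bigl(t(D^{1/2}v^1_\lambda,v^2_\lambda)\,t(e,v^2_\mu)^\ast\bigr)\,
t(e,v^3_\mu)=\delta_{\lambda\mu}\,d_\lambda^{-1}\|v^2_\lambda\|^2
\varphi^{13}_\lambda,
\]
and this agrees with \eqref{eq:star}.

Let $y=\sum g_{(1)}\otimes f\otimes g_{(2)}$ act on $\B_2\otimes\B_3$, the
first two legs by $\pi$ and the third by left multiplication. Then
$\xi=y(1\otimes k)$, and $y^\ast y=\sum G_{(1)}\otimes F\otimes G_{(2)}$ with
$F=f^\ast f$, $G=g^\ast g$. Lemma \ref{lem:bimodule} and
\eqref{eq:starbeta} give $\|\xi\|^2=h(k^\ast(F\star G)k)$, which is
$\Lambda(f,g,k)$ by (b).
\end{proof}

\begin{remark}\label{rem:monic}
In the applications $\A$ is the standard deformation of a compact Lie group
with maximal torus $T$, and $D$ is an element of the complexification of $T$.
The restriction to $T$ is a $\ast$-homomorphism, and we will have
\[
\varphi^{ij}_\lambda|_T=b_\lambda\,\overline{a^i_\lambda}\,a^j_\lambda\,
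P^{ij}_\lambda
\]
for monic orthogonal polynomials $P^{ij}_\lambda$. Here $a^i_\lambda\neq0$ is
the coefficient in $v^i_\lambda$ of a unit highest weight vector, and
$b_\lambda>0$ is the eigenvalue of $D^{1/2}$ on that vector. In this situation
the restriction is injective on $\Hs^{ij}$, so (b) holds. The functional $h$
corresponds to the normalised orthogonality measure, since both vanish on
$P^{ij}_\lambda$ for $\lambda\neq0$. Finally
$\|v^2_\lambda\|^2=\varphi^{22}_\lambda|_T(D^{-1/2})$. So in terms of the
monic polynomials, $\star$ is given by \eqref{eq:star} with
$C_\lambda=P^{22}_\lambda(D^{-1/2})$.
\end{remark}

\section{The product formula for Macdonald polynomials}\label{sec:Macdonald}

We first apply Proposition \ref{prop:square} with $\B_1=\B_2=\B_3$. The
results of this section are not used in the proof of Theorem \ref{thm:main}.

Let $(\g,\kk)$ be an irreducible symmetric pair whose restricted root system
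$\Sigma$ is reduced. Let $\rho$ be half the sum of the positive roots of
$\g$. Let $X$ be the quotient by the restricted Weyl group of the compact
torus whose characters $e^\mu$ are the weights of $2\Sigma$. We use the
following results on Letzter's standard coideal subalgebras
$B\subset U_q(\g)$.
\begin{enumerate}
\item[(L1)] $B$ can be chosen invariant under the $\ast$-operator of the
compact real form, see \cite[\S7]{Letz02}, \cite[\S4]{DNTY}. We take $B$ to be
a right coideal. Then the $B$-invariant functions form a coideal $\B$ as in
section \ref{sec:convolution}.
\item[(L2)] $V_\lambda$ has a non-zero $B$-invariant vector if and only if
$\lambda$ is a dominant weight of $2\Sigma$, and this vector is unique up to
a scalar \cite[Thm.~3.4]{Letz03}.
\item[(L3)] Up to scalars, and up to a translation of the complex torus that
is independent of $\lambda$, the zonal spherical functions restrict to the
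Macdonald polynomials $P_\lambda$ for $2\Sigma$, see
\cite[Thm.~6.3]{Letz03}, \cite[Thms.~1.1, 8.2]{Letz04}. The weight is
$\prod_{\beta\in2\Sigma}(e^\beta;q_\beta)_\infty/
(t_\beta e^\beta;q_\beta)_\infty$, where $q_\beta$ is a positive power of $q$
and $t_\beta=q_\beta^{m_\beta/2}$, with $m_\beta$ the root multiplicity.
\end{enumerate}
Let $\mu$ be the normalised orthogonality measure on $X$, and let $q^\rho$ be
the point at which $e^\nu$ takes the value $q^{(\rho,\nu)}$.

\begin{thm}\label{thm:Macdonald}
For $0<q<1$ the series
\[
K(x,y,z)=\sum_\lambda\frac{P_\lambda(x)P_\lambda(y)\overline{P_\lambda(z)}}
{P_\lambda(q^\rho)\,\|P_\lambda\|^2}
\]
converges uniformly on $X^3$ to a non-negative function, and
\[
P_\lambda(x)P_\lambda(y)=P_\lambda(q^\rho)\int_XP_\lambda(z)K(x,y,z)\,d\mu(z).
\]
\end{thm}

\begin{proof}
First let $q$ be transcendental, so that Letzter's results, in which $q$ is
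an indeterminate, apply. By (L3), $\varphi_\lambda|_T(x)$ is a multiple of
$P_\lambda(xu)$ for some $u$ independent of $\lambda$. Let $\lambda$ be the
fundamental weight for the simple root $\beta$ of $2\Sigma$, so that
$e^\lambda$ and $e^{\lambda-\beta}$ have coefficient $1$ in $P_\lambda$. The
coefficients of $\varphi_\lambda|_T$ are non-negative, hence $e^\beta(u)>0$.
Moreover $\varphi_\lambda^\ast$ is a multiple of the spherical element of the
conjugate module, so $P_\lambda(xu)$ and $P_\lambda(xu^{-1})$ are
proportional. Hence $e^\beta(u)^2=1$. So $e^\beta(u)=1$ for all roots, and
$\varphi_\lambda|_T$ is a multiple of $P_\lambda$ for all $\lambda$.

We have $D=q^{\pm2\rho}$, depending on the conventions, and
$P_\lambda(q^\rho)=P_\lambda(q^{-\rho})$ by Lemma \ref{lem:bimodule}. By
Proposition \ref{prop:square} and Remark \ref{rem:monic} we get
$\Lambda\geq0$ for $C_\lambda=P_\lambda(q^\rho)$. Since the coefficients of
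$P_\lambda$ are non-negative, we also have
$P_\lambda(q^\rho)\geq q^{-(\rho,\lambda)}$. Both inequalities extend to all
$0<q<1$ by continuity, and Lemma \ref{lem:reduction} gives measures $m_{x,y}$.

The density of $\mu$ is the squared modulus of the Weyl denominator times a
continuous positive function. So the norm is equivalent to the one for which
the Weyl characters $\chi_\nu$ of $2\Sigma$ are orthonormal. Now $P_\lambda$
has minimal norm among the functions
$\chi_\lambda+\sum_{\nu<\lambda}c_\nu\chi_\nu$. Hence $\|P_\lambda\|$ is
bounded above and below, and $\sup_X|P_\lambda|$ grows at most polynomially
in $\lambda$. So the series converges uniformly. The measures
$K(x,y,\cdot)\,d\mu$ and $m_{x,y}$ agree on all $P_\lambda$, so they are
equal, and $K\geq0$.
\end{proof}

\begin{example}
The pairs of type AI, $(\mathfrak{sl}_n\oplus\mathfrak{sl}_n,\mathfrak{sl}_n)$
and AII give, after renaming $q$, the Macdonald polynomials
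$P_\lambda(x;q,t)$ of type $A_{n-1}$ for $t=q^{1/2}$, $q$, $q^2$, see
\cite{Noum}. For a simple, simply connected compact group the theorem states
that $\sum_\lambda\chi_\lambda(x)\chi_\lambda(y)\chi_\lambda(z)/
\dim_qV_\lambda\geq0$. For $SU(2)$ the measure $m_{x,y}$ is an Askey-Wilson
measure, cf.\ the Haar functional on the dynamical $SU(2)$ quantum group in
\cite{KR}.
\end{example}

\section{The quantum Grassmannians}\label{sec:Grassmann}

In this section we prove Theorem \ref{thm:main}(i) for integers
$\alpha\geq0$. Put $n=\alpha+2r$ and $i'=n+1-i$. We call $i$ a middle index
if $r<i<r'$, and an outer index otherwise.

We follow the conventions of \cite{NDS}. The algebra $\A$ of the quantum
$U(n)$ group is generated as a $\ast$-algebra by the matrix elements
$t_{ij}=t(e_i,e_j)$ of $V=\C^n$, and the $R$-matrix is
\begin{equation}\label{eq:R}
R=\sum_{i,j}q^{\delta_{ij}}e_{ii}\otimes e_{jj}
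+\hat q\sum_{i>j}e_{ij}\otimes e_{ji},\qquad\hat q=q-q^{-1}.
\end{equation}
On $V$ we have $D=\mathrm{diag}(q^{2i-n-1})$. The $L$-operators satisfy
$\Delta(L^\pm_{ij})=\sum_kL^\pm_{ik}\otimes L^\pm_{kj}$, and they are paired
with $\A$ by $\langle L_1^\pm,T_2\rangle=R^\pm$, where $T=(t_{ij})$,
$R^+=R_{21}$, $R^-=R^{-1}$. For $s>0$ put
\[
J(s)=(1-s^2)\sum_{k\leq r}e_{kk}+\sum_{a\ \mathrm{middle}}e_{aa}
-s\sum_{i\ \mathrm{outer}}e_{ii'},
\]
and let $\kk(s)$ be the span of the entries of $L^+J(s)-J(s)L^-$. An element
$a\in\A$ is left, respectively right, $\kk(s)$-invariant if
$(\mathrm{Id}\otimes u)\Delta(a)=0$, respectively
$(u\otimes\mathrm{Id})\Delta(a)=0$, for all $u\in\kk(s)$. Both kinds of
invariants form subalgebras. For a partition $\lambda$ with at most $r$ rows
let $V_\lambda$ be the irreducible module with highest weight
$\tilde\lambda=(\lambda_1,\ldots,\lambda_r,0,\ldots,0,-\lambda_r,\ldots,
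-\lambda_1)$. On the diagonal torus put $x_k=z_k/z_{k'}+z_{k'}/z_k$.

\begin{thm}[{\cite[Lemma 2.5, Thms.~2.6, 3.2, 3.4]{NDS}}, see also
\cite{DS}]\label{thm:NDS}
The entries of $TJ(s)T^\ast$ are left $\kk(s)$-invariant. An irreducible
module has a non-zero vector annihilated by $\kk(s)$ if and only if it is one
of the $V_\lambda$, and this vector is unique up to a scalar. A non-zero
matrix element of $V_\lambda$ that is left $\kk(q^{\tau+\alpha/2})$-invariant
and right $\kk(q^{\sigma-\alpha/2})$-invariant restricts on the torus to a
non-zero multiple of $P^{\sigma,\tau}_\lambda(x)$.
\end{thm}

The parameters $(\sigma,\tau)$ of \cite{NDS} are our
$(\tau+\alpha/2,\sigma-\alpha/2)$. Let $\B^\sigma$ be the coideal generated
by the entries of $TJ(q^{\sigma+\alpha/2})T^\ast$. The next lemma explains
the shifts by $\alpha/2$.

\begin{lemma}\label{lem:shift}
The elements of $\tS(\B^\sigma)$ are right
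$\kk(q^{\sigma-\alpha/2})$-invariant.
\end{lemma}

\begin{proof}
Put $s=q^{\sigma+\alpha/2}$, $\bar s=q^{\sigma-\alpha/2}$ and
$K=D^{1/2}J(s)D^{1/2}$. Up to scalars, $\tS$ maps the generators of
$\B^\sigma$ to the elements $y_{ab}=\sum_{c,d}K_{cd}t_{ca}t_{db}^\ast$. Let
$Y^\pm_{ij}$ be the matrix $(\langle L^\pm_{ij},y_{ab}\rangle)_{a,b}$. Since
$\Delta(y_{ab})=\sum_{c,d}y_{cd}\otimes t_{ca}t_{db}^\ast$, it suffices to
prove that $Y^+J(\bar s)=J(\bar s)Y^-$, where $J(\bar s)$ acts on the indices
$i$, $j$.

From $t_{db}^\ast=S(t_{bd})$ we get
$Y^\pm=(R^\pm)^{t_2}(1\otimes K)((R^\pm)^{-1})^{t_2}$, where $t_2$ is the
transpose in the second leg. Let $o_i=1$ for outer and $o_i=0$ for middle
indices, and put
\[
G_j=q^{-1}K_{jj}-\hat q\sum_{m<j}K_{mm},\qquad
Z_{ij}=(G_j-G_i)e_{ij}-s\,o_je_{ij'}+s\,o_ie_{i'j}.
\]
The off-diagonal entries of $K$ are $K_{ii'}=-s$ for outer $i$. Multiplying
out, we find that $Y^+$ is upper triangular, $Y^-$ is lower triangular, and
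\begin{gather*}
Y^+_{ij}=\hat qZ_{ij}\quad(i<j),\qquad Y^-_{ij}=-\hat qZ_{ij}\quad(i>j),\\
Y^\pm_{ii}=K-s\,o_i\bigl((q^{\pm1}-1)e_{ii'}+(q^{\mp1}-1)e_{i'i}\bigr).
\end{gather*}
In particular $Y^+_{ii}=Y^-_{i'i'}$ and $Y^+_{ii}-Y^-_{ii}=\hat qZ_{ii}$. So
the equation $Y^+J(\bar s)=J(\bar s)Y^-$ follows from
\begin{gather*}
Z_{ab}=0,\qquad Z_{kb}=\bar sZ_{k'b},\qquad Z_{al}=\bar sZ_{al'},\\
Z_{kl}=-Z_{k'l'},\qquad(1-\bar s^2)Z_{kl}=\bar s(Z_{kl'}+Z_{k'l}),
\end{gather*}
for $k,l\leq r$ and middle indices $a$, $b$. Summing geometric series shows
that $G_j-G_1$ equals $0$ for $j\leq r$, $s\bar s$ for middle $j$, and
$s\bar s-s/\bar s$ for $j\geq r'$. With these values the five identities are
immediate.
\end{proof}

Let $\omega\in V\otimes\overline V$ be the invariant vector. By the
definition of $\B^\sigma$ the vector
$w^\sigma=(J(q^{\sigma+\alpha/2})\otimes1)\omega$ is $\B^\sigma$-fixed.

\begin{prop}\label{prop:integer}
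The coideals $\B_i=\B^{\sigma_i}$ satisfy {\rm (a)} and {\rm (b)}, and
$\varphi^{ij}_\lambda$ restricts to a non-zero multiple of
$P_\lambda^{\sigma_i,\sigma_j}$. The vector $(w^\sigma)^{\otimes|\lambda|}$
has a non-zero component of type $V_\lambda$. Theorem {\rm \ref{thm:main}(i)}
holds for $\alpha=0,1,2,\ldots$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:NDS} the fixed vectors in an irreducible module are
unique up to a scalar, and they can only occur in the $V_\lambda$. If they
exist, then Theorem \ref{thm:NDS} applies to $\varphi^{ij}_\lambda$ by Lemma
\ref{lem:shift}. Since $J(s)$ is not scalar,
$t(D^{1/2}w^\sigma,w^\sigma)$ restricts to $c\sum_kx_k+c'$ with $c\neq0$. By
\eqref{eq:defP} the top degree part of $P^{\sigma,\sigma}_\lambda$ is the
Schur polynomial $s_\lambda(x)$, and $s_\lambda$ occurs in
$(\sum_kx_k)^{|\lambda|}$. So $(w^\sigma)^{\otimes|\lambda|}$ has a non-zero
component of type $V_\lambda$, and (a) follows. Now Remark \ref{rem:monic}
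applies. The point $D^{-1/2}$ corresponds to $x=x^\circ$, so
$C_\lambda=C^{\sigma_2}_\lambda$. The last statement follows from Proposition
\ref{prop:square} and Lemma \ref{lem:reduction}.
\end{proof}

\section{Grassmannians of real dimension}\label{sec:real}

In this section we prove Theorem \ref{thm:main}(i) for real
$\alpha\geq r-1$. Fix $\sigma_1,\sigma_2,\sigma_3$ and symmetric polynomials
$f$, $g$, $k$. The coefficients of the Askey-Wilson polynomials are rational
in the parameters. So $\Lambda(f,g,k)$ belongs to the field $\K$ of rational
functions of $q^{\alpha/2}$, and it is continuous for $\alpha>-1$. An element
of $\K$ is determined by its values at large integers $\alpha$. We call it
\emph{positive} if it is non-negative at all but finitely many real
$\alpha\geq r-1$. Sums, products and quotients of positive elements are
positive. By Lemma \ref{lem:reduction} it suffices to show that
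$\Lambda(f,g,k)$ is positive.

\subsection{Rational families}

Let $E$ be the vector representation of $U_q(\mathfrak{gl}_N)$. A tensor
space is a finite orthogonal sum of tensor products of copies of $E$ and
$\overline E$, formed according to a pattern that is independent of $N$.
Framed oriented tangles define intertwiners between such tensor products. The
crossing on $E\otimes E$ is \eqref{eq:R} followed by the flip, and it is
self-adjoint. The cups are the standard invariant vectors in
$E\otimes\overline E$ and $\overline E\otimes E$, which are diagonal with
coefficients $q^{\pm(N+1-2i)/2}$, and the caps are their adjoints.

\begin{defn}
A family of linear maps between two tensor spaces, defined for all large
integers $N$, is rational if each of its blocks is a fixed linear combination
of tangles whose coefficients are rational functions of $q^{N/2}$.
\end{defn}

Families that agree for large $N$ are identified, and vectors are viewed as
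maps from $\C$. Rational families are closed under composition, tensor
products and adjoints. By Turaev's basis theorem and Schur-Weyl duality, see
\cite[Thms.~1.2, 1.3]{Brun}, we have the following facts. The rational
families between two tensor spaces form a finite dimensional space over the
field of rational functions, and their values span the space of all
intertwiners. Rational scalars, in particular quantum traces, are rational
functions. The rational endomorphisms of $E^{\otimes l}$ are given by the
elements of the Hecke algebra $H_l$ with rational coefficients.

\begin{lemma}\label{lem:span}
If a rational family lies in the span of the rational families
$M_1,\ldots,M_j$ for all large $N$, then it is a linear combination of these
with rational coefficients.
\end{lemma}

\begin{proof}
The form $\trq(M^\ast M')$ is rational, and positive definite for each large
integer $N$. Apply the Gram-Schmidt process over the field of rational
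functions.
\end{proof}

For real $N$ this form is in general indefinite. The next lemma gives the
part of it that remains positive. Let $E^l_r\subset E^{\otimes l}$ be the sum
of the isotypic components whose partitions have at most $r$ rows.

\begin{lemma}\label{lem:Hecke}
Let $\eta$ be a rational family of invariant vectors in a tensor product, in
any order, of $p$ factors of the form $E^l_r$ and any number of factors
$\overline E$. Then the rational function $\|\eta\|^2$ is non-negative at all
but finitely many real $N\geq pr-1$.
\end{lemma}

\begin{proof}
We first reorder the factors without changing the norm. Let
$b\colon\overline E^{\otimes m}\otimes E^{\otimes l}\to
E^{\otimes l}\otimes\overline E^{\otimes m}$ be the braiding. Since $q$ is
real, $b^\ast b$ is the double braiding. On a constituent of highest weight
$\nu$ in the product of constituents of highest weights $\nu'$ and $\nu''$ it
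acts by $q^{c(\nu)-c(\nu')-c(\nu'')}$, where $c(\nu)=(\nu,\nu+2\rho)$. All
these weights are given by pairs of partitions from a fixed finite set, and
for a fixed pair $c(\nu)$ is an affine function of $N$ with integer
coefficients. So the eigenvalues of $b^\ast b$ belong to a fixed finite set
of monomials $q^{i+jN}$. By Lagrange interpolation the unitary operator
$b(b^\ast b)^{-1/2}$ is rational. By naturality it maps
$\overline E^{\otimes m}\otimes E^l_r$ onto
$E^l_r\otimes\overline E^{\otimes m}$.

Using these operators and the Littlewood-Richardson rule, we may assume that
$\eta\in E^l_{pr}\otimes\overline E^{\otimes l}$. Then
$\eta=(M\otimes1)\omega_l$, where $\omega_l$ consists of $l$ nested cups, and
$M=M(N)\in H_l$ is rational with image in $E^l_{pr}$. By Schur-Weyl duality
\begin{equation}\label{eq:Markov}
\|\eta\|^2=\trq(M^\ast M)=\sum_\kappa\chi_\kappa(M^\ast M)
\prod_{(i,j)\in\kappa}\frac{[N+j-i]}{[h_{ij}]}.
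\end{equation}
Here $\kappa$ runs through the partitions of $l$ with at most $pr$ rows,
$\chi_\kappa$ is the irreducible character of $H_l$, $h_{ij}$ is the hook
length and $[a]=(q^a-q^{-a})/(q-q^{-1})$. This holds for large integers $N$,
hence as an identity of rational functions. Now $H_l$, with self-adjoint
generators, is a finite dimensional $C^\ast$-algebra that does not depend on
$N$. So $\chi_\kappa(M^\ast M)\geq0$ at every real $N$ that is not a pole of
$M$. For $N\geq pr-1$ and $i\leq pr$ we have $[N+j-i]\geq0$.
\end{proof}

\subsection{The spherical vectors}

We use rational families in two ways. We speak of $V$-rational families for
$E=V$, $N=n$. We speak of $W$-rational families for $E=W$, $N=\alpha$, where
$W\subset V$ is spanned by the $e_a$ with $a$ a middle index. The field of
coefficients is $\K$ in both cases.

By $V=\C^r\oplus W\oplus\C^r$ a tensor space for $V$ is a tensor space for
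$W$. By \eqref{eq:R} the blocks of the crossing of $V$ are the crossing of
$W$ and constant multiples of identity maps. The blocks of the cups of $V$
are the cups of $W$ and scalars in $\K$. The other crossings are obtained
from these by rotation and by the Hecke relation. So every $V$-rational
family is $W$-rational. The vectors $w^\sigma$ are $W$-rational as well.

For $|\lambda|=l$ let $S_\lambda\subset V^{\otimes l}$ be the image of a
fixed minimal self-adjoint projection of type $\lambda$ in $H_l$. We realise
$V_\lambda$ as the highest component of
$S_\lambda\otimes\overline{S_\lambda}\subset
V^{\otimes l}\otimes\overline V^{\otimes l}$. The other components have a
smaller value of $c(\nu)$. So on $S_\lambda\otimes\overline{S_\lambda}$ the
orthogonal projection onto $V_\lambda$ is a polynomial in the double
braiding, and it is $V$-rational. Hence the intertwiners between tensor
products of the $V_\lambda$ are spanned by $V$-rational families.

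\begin{lemma}\label{lem:vectors}
{\rm (i)} For every $V$-rational intertwiner
$M\colon V_\gamma\to V_\kappa\otimes V_\iota$ the element $\trq(M^\ast M)$ is
positive. In particular $d_\gamma$ is positive.

{\rm (ii)} The fixed vectors $v^i_\lambda$ can be chosen $W$-rational, and
then $\|v^i_\lambda\|^2$ is positive.

{\rm (iii)} With this choice $\varphi^{ij}_\lambda$ restricts to
$P^{\sigma_i,\sigma_j}_\lambda$ times a non-zero element of $\K$.

{\rm (iv)} A $W$-rational $\B_i$-fixed vector in $V_\kappa\otimes V_\iota$ is
a finite sum $\sum_\gamma M_\gamma v^i_\gamma$ with $V$-rational intertwiners
$M_\gamma$.
\end{lemma}

\begin{proof}
(i) Bending the input of $M$ with cups, $\trq(M^\ast M)$ becomes the squared
norm of a $V$-rational invariant vector in
$V_\kappa\otimes V_\iota\otimes\overline{V_\gamma}$. Each of the three
factors lies in a space $V^l_r\otimes\overline V^{\otimes l}$. So Lemma
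\ref{lem:Hecke} applies with $p=3$, and $n\geq3r-1$ means $\alpha\geq r-1$.
For $d_\gamma$ take $\iota=0$ and $M$ the identity.

(ii) By Proposition \ref{prop:integer} some $V$-rational intertwiner maps
$(w^{\sigma_i})^{\otimes l}$ to a non-zero family $v^i_\lambda\in V_\lambda$.
Its squared norm is a non-zero element of $\K$, so $v^i_\lambda\neq0$ for all
large $\alpha$. Decompose $V^{\otimes l}\otimes\overline V^{\otimes l}$ into
orthogonal summands $W^{\otimes a}\otimes\overline W^{\otimes b}$. The
constituents of $S_\lambda$ for $U_q(\mathfrak{gl}_\alpha)$ have partitions
contained in $\lambda$. So each component of $v^i_\lambda$ is a rational
invariant vector in $W^a_r\otimes\overline W^{\otimes b}$. Now Lemma
\ref{lem:Hecke} applies with $p=1$ and $N=\alpha$, and the condition is again
$\alpha\geq r-1$.

(iii) The factor is
$q^{-(\rho,\tilde\lambda)}\langle v^i_\lambda,\Pi v^j_\lambda\rangle$, where
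$\Pi$ is the projection onto the weight space of weight $\tilde\lambda$ in
$V^{\otimes l}\otimes\overline V^{\otimes l}$. Since $|\lambda|=l$, this space
is spanned by basis tensors with outer indices only. So $\Pi$ is
$W$-rational. Moreover $(\rho,\tilde\lambda)=\sum_k\lambda_k(n+1-2k)$.

(iv) For each large $\alpha$ the vector is a sum of images of the
$v^i_\gamma$, $|\gamma|\leq|\kappa|+|\iota|$, under intertwiners. Apply Lemma
\ref{lem:span}.
\end{proof}

\subsection{The sum of squares}

We now expand the vector \eqref{eq:xi} in such a way that only the quantities
of Lemma \ref{lem:vectors} occur.

\begin{prop}\label{prop:sumofsquares}
There are finitely many $V$-rational intertwiners
$M_{\gamma\kappa\iota}\colon V_\gamma\to V_\kappa\otimes V_\iota$ such that,
in $\K$,
\begin{equation}\label{eq:sumofsquares}
\Lambda(f,g,k)=\sum_{\gamma,\kappa,\iota}
\frac{\|v^1_\gamma\|^2\,\|v^2_\kappa\|^2\,\|v^3_\iota\|^2}
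{d_\gamma\,d_\kappa\,d_\iota}\;
\trq\bigl(M_{\gamma\kappa\iota}^\ast M_{\gamma\kappa\iota}\bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $\alpha$ be a large integer. By Lemma \ref{lem:vectors}(iii) we have
finite expansions $f=\sum f_\lambda\varphi^{12}_\lambda$,
$g=\sum g_\mu\varphi^{23}_\mu$, $k=\sum k_\nu\varphi^{13}_\nu$ with
coefficients in $\K$.

The module $V_\mu$ is self-conjugate and $\B_2$ is a $\ast$-algebra. So there
is an antilinear map $j$ of $V_\mu$ with
$t(u,v^2_\mu)^\ast=t(ju,v^2_\mu)$. Up to a scalar, $j$ is the antilinear map
that occurs in the first argument when $t(u,v)^\ast$ is written as a matrix
element of the conjugate module. Hence the unitarity relation
$\sum_et(e,v)^\ast t(e,v')=\langle v,v'\rangle$ shows that
$\zeta_\mu=\sum_eje\otimes e$ is an invariant vector. Applying the counit
gives
$\langle\zeta_\mu,v^2_\mu\otimes v^2_\mu\rangle=\|v^2_\mu\|^2$. The space of
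invariant vectors in $V_\mu\otimes V_\mu$ is spanned by one $V$-rational
family, and by this normalisation $\zeta_\mu$ is $V$-rational.

By \eqref{eq:xi} and \eqref{eq:thetaS},
\[
\xi=\sum_{\lambda,\mu,\nu}f_\lambda g_\mu k_\nu\sum_e
t\bigl(D^{1/2}v^1_\lambda\otimes je,\,v^2_\lambda\otimes v^2_\mu\bigr)\otimes
t\bigl(e\otimes D^{1/2}v^1_\nu,\,v^3_\mu\otimes v^3_\nu\bigr).
\]
Using Lemma \ref{lem:vectors}(iv) we write
$v^2_\lambda\otimes v^2_\mu=\sum_\kappa A^{\lambda\mu}_\kappa v^2_\kappa$ and
$v^3_\mu\otimes v^3_\nu=\sum_\iota B^{\mu\nu}_\iota v^3_\iota$, with
$V$-rational intertwiners. We move these to the first arguments. Since $D$
commutes with intertwiners and fixes $\zeta_\mu$, we get
\[
\xi=\sum_{\kappa,\iota}(t\otimes t)
\bigl(D^{1/2}\eta_{\kappa\iota},\,v^2_\kappa\otimes v^3_\iota\bigr),
\]
where $(t\otimes t)(u\otimes u',v\otimes v')=t(u,v)\otimes t(u',v')$ and
\[
\eta_{\kappa\iota}=\sum_{\lambda,\mu,\nu}\overline{f_\lambda g_\mu k_\nu}\,
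\bigl(A^{\lambda\mu}_\kappa\otimes B^{\mu\nu}_\iota\bigr)^\ast
\bigl(v^1_\lambda\otimes\zeta_\mu\otimes v^1_\nu\bigr)
\in V_\kappa\otimes V_\iota.
\]
By Proposition \ref{prop:square} and the second relation of \eqref{eq:Schur},
\[
\Lambda(f,g,k)=\sum_{\kappa,\iota}
\frac{\|v^2_\kappa\|^2\|v^3_\iota\|^2}{d_\kappa d_\iota}
\|\eta_{\kappa\iota}\|^2.
\]
The vector $\eta_{\kappa\iota}$ is $W$-rational. It is also $\B_1$-fixed,
because $v^1_\lambda$, $\zeta_\mu$ and $v^1_\nu$ are. So
$\eta_{\kappa\iota}=\sum_\gamma M_{\gamma\kappa\iota}v^1_\gamma$ by Lemma
\ref{lem:vectors}(iv). The terms of this sum are orthogonal, and by Schur's
lemma $M^\ast M$ is the scalar $\trq(M^\ast M)/d_\gamma$ for
$M=M_{\gamma\kappa\iota}$. This proves \eqref{eq:sumofsquares} for all large
integers $\alpha$, hence in $\K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Lemma \ref{lem:vectors} every factor in \eqref{eq:sumofsquares} is
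positive. By continuity $\Lambda(f,g,k)\geq0$ for all real $\alpha\geq r-1$,
and Lemma \ref{lem:reduction} applies. The remaining points of
$\mathcal W_r$ are covered by Proposition \ref{prop:integer}.
\end{proof}

Taking $\sigma_2=\sigma_3$ we obtain generalized translation operators.

\begin{cor}
Let $\alpha\in\mathcal W_r$, $\sigma,\tau\in\R$ and $y\in X^{\tau,\tau}$. The
map $P^{\sigma,\tau}_\lambda\mapsto(P^{\tau,\tau}_\lambda(y)/C^\tau_\lambda)
P^{\sigma,\tau}_\lambda$ extends to a Markov operator on $C(X^{\sigma,\tau})$,
which is symmetric with respect to $\mu^{\sigma,\tau}$.
\end{cor}

\section{The Wallach set}\label{sec:Wallach}

The set $\mathcal W_r$ is the Wallach set of the cone of positive Hermitian
$r\times r$-matrices. In this section we show that it is the exact range of
the product formula. As in Shanbhag's argument for the Wishart distribution
\cite{Shan}, we integrate the elementary symmetric polynomials.

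\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
For $\sigma=\tau=0$ the parameters \eqref{eq:parameters} lie in $(-1,1)$, so
$X^{0,0}\subset[-2,2]^r$. As $q\to1$, the $p^{0,0}_k$ tend to the monic Jacobi
polynomials for the weight $(2-x)^\alpha$ on $[-2,2]$, and $x^\circ$ tends to
$\mathbf 2=(2,\ldots,2)$. Let $Q_\lambda$ be the limit of $P^{0,0}_\lambda$.
The product expression for $C^0_\lambda$ shows that
$Q_\lambda(\mathbf 2)>0$. Define a functional on the symmetric polynomials by
\[
\mathcal L_\alpha(Q_\lambda)=Q_\lambda(-\mathbf 2)^2/Q_\lambda(\mathbf 2).
\]
Suppose that the measure of Theorem \ref{thm:main}(ii) exists for a sequence
$q\to1$. Taking a weak limit, $\mathcal L_\alpha$ is given by a probability
measure on $[-2,2]^r$. In particular $\mathcal L_\alpha(u_j)\geq0$, where
$u_j$ is the $j$-th elementary symmetric polynomial in the variables
$(2-x_i)/4$.

The value $\mathcal L_\alpha(u_j)$ is a rational function of $\alpha$ without
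poles for $\alpha>-1$, so it can be calculated at large integers $\alpha$.
Then the $Q_\lambda/Q_\lambda(\mathbf 2)$ are the spherical functions on the
Grassmannian of $r$-planes in $\C^{\alpha+2r}$, and the $(2-x_i)/4$ are the
squared sines of the principal angles, see \cite{JC}. By the classical
product formula, $\mathcal L_\alpha$ is the distribution of the angles
between a fixed $r$-plane $U$ and a uniformly distributed $r$-plane $U'$,
both in the orthogonal complement $\C^{\alpha+r}$ of a third $r$-plane. Let
$\Pi$ and $\Pi'$ be the orthogonal projections of $\C^{\alpha+r}$ onto $U$ and
$U'$. Then $u_j$ is the trace of $\bigwedge^j\Pi\cdot\bigwedge^j(1-\Pi')$. By
Schur's lemma the average of $\bigwedge^j(1-\Pi')$ is the scalar
$\binom{\alpha}{j}/\binom{\alpha+r}{j}$. So for all $\alpha>-1$
\[
\mathcal L_\alpha(u_j)=\binom rj\prod_{i=0}^{j-1}\frac{\alpha-i}{\alpha+r-i},
\qquad1\leq j\leq r.
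\]
If $\alpha\notin\mathcal W_r$, then $j-2<\alpha<j-1$ for some
$1\leq j\leq r$. For this $j$ exactly one factor is negative, which is a
contradiction.
\end{proof}

\end{document}
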